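\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\HT}{\mathrm{HT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\begin{document}

\title[Ekedahl-Oort strata via Raynaud group schemes]{Ekedahl-Oort strata of Shimura curves via Raynaud group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

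\begin{abstract}
We give a short proof of Howard's description of the Ekedahl-Oort strata in the Hodge-Tate period domain of a quaternionic Shimura curve at a ramified prime. The argument uses only classical facts about finite group schemes, and works for all primes, including $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime. We write $C$ for the completed algebraic closure of $\Q_p$, $\co$ for its valuation ring, $\fm$ for the maximal ideal, and $k=\co/\fm$. The valuation is scaled so that $\ord(p)=1$.

\subsection{Period domains and their strata}

If $G$ is a $p$-divisible group over $\co$, an element of its Tate module is a character $\lambda:G^\vee\to\mu_{p^\infty}$ of the dual group. Pulling back $dt/t$ along $\lambda$ gives an invariant differential on $G^\vee$, and this defines the \emph{Hodge-Tate morphism}
\[
\HT:T_p(G)\to\Omega(G^\vee).
\]
It induces a surjection $T_p(G)\otimes C\to\Omega(G^\vee)\otimes C$, whose kernel we call $W_G$.

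\begin{bigtheorem}[Scholze-Weinstein \cite{SW}]\label{thm:SW}
The functor $G\mapsto(T_p(G),W_G)$ is an equivalence from $p$-divisible groups over $\co$ to pairs $(T,W)$, where $T$ is a finite free $\Z_p$-module and $W$ is a subspace of $T\otimes C$.
\end{bigtheorem}

The $C$-points of a Grassmannian, or of the Hodge-Tate period domain of a Shimura variety of Hodge type, therefore parametrize $p$-divisible groups. One may sort them according to the $p$-torsion $G_k[p]$ of the special fiber. Howard \cite{Howard} determined the resulting partition for a quaternionic Shimura curve at a prime of bad reduction, and our purpose is to give a simpler proof of his result. For related work at primes of good reduction, see Andreatta \cite{Andreatta}.

\subsection{The period domain of a Shimura curve}\label{ss:domain}

Let $\Z_{p^2}\subset\co$ be the unramified quadratic extension of $\Z_p$, with conjugation $x\mapsto\overline x$. The maximal order of the quaternion division algebra over $\Q_p$ is
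\[
\Delta=\Z_{p^2}[\Pi],\qquad \Pi^2=p,\qquad \Pi x=\overline x\,\Pi .
\]
Fix a free $\Delta$-module $T=\Delta\lambda$ of rank one. The points of the period domain form the set $X(C)$ of $\Delta$-stable planes $W\subset T\otimes C$.

Let a subscript $0$ denote the component on which $\Z_{p^2}\subset\Delta$ acts through its inclusion in $C$. Then $W=W_0\oplus\Pi W_0$, and $W_0$ can be any line in the plane $(T\otimes C)_0$, which has basis $\lambda_0,(\Pi\lambda)_0$. Writing
\[
W_0=C\cdot\big(\tau\lambda_0-(\Pi\lambda)_0\big)
\]
defines a coordinate $\tau:X(C)\iso C\cup\{\infty\}$. Here $\tau=\infty$ corresponds to $W_0=C\lambda_0$, and we put $\ord(\infty)=-\infty$.

Theorem \ref{thm:SW} attaches to each point of $X(C)$ a $p$-divisible group $G$ of height $4$ and dimension $2$ with an action of $\Delta$. Two points lie in the same \emph{Ekedahl-Oort stratum} if their group schemes $G_k[p]$ are $\Delta$-equivariantly isomorphic. We call $G_k$ \emph{superspecial} if, ignoring $\Delta$, it is isomorphic to $E\times E$, where $E$ is the $p$-divisible group of a supersingular elliptic curve over $k$.

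The next two theorems are due to Howard when $p>2$. We prove them for all $p$.

\begin{bigtheorem}\label{bigone}
Each of the three subsets of $X(C)$ given by
\[
\ord(\tau)<\frac1{p+1},\qquad
\frac1{p+1}<\ord(\tau)<\frac p{p+1},\qquad
\frac p{p+1}<\ord(\tau)
\]
is an Ekedahl-Oort stratum, and $G_k$ is superspecial exactly on their union. Thus these strata share the same group scheme $G_k[p]$, and differ only in the action of $\Delta$.
\end{bigtheorem}

\begin{bigtheorem}\label{bigtwo}
The remaining Ekedahl-Oort strata are the fibers of the two maps
\begin{align*}
\{\tau:\ord(\tau)=1/(p+1)\}&\to k^\times, & \tau&\mapsto p/\tau^{p+1}\bmod\fm,\\
\{\tau:\ord(\tau)=p/(p+1)\}&\to k^\times, & \tau&\mapsto \tau^{p+1}/p^p\bmod\fm.
\end{align*}
If the action of $\Delta$ is ignored, $G_k[p]$ has the same isomorphism class on all of them.
\end{bigtheorem}

\subsection{The method, and earlier work}

The proof in \cite{Howard} passes from $\HT$ to $G_k$ through the Breuil-Kisin-Fargues module of $G$. It needs the classification of $p$-divisible groups by such modules, together with its compatibility with the \'etale, de Rham and crystalline realizations. These are deduced from Lau's theory of windows, which is where $p>2$ is assumed. One then analyzes systems of four Frobenius equations over the tilt of $C$.

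We use none of this, and Theorem \ref{thm:SW} serves only to define $G$. Our argument takes place in the ring of linear forms on the functions on $G^\vee[p^2]$. This ring contains two tangent vectors $\partial_0,\partial_1$, whose values on the character $\lambda$ give the coordinates of $\HT(\lambda)$. It also contains Raynaud's two generators $y_0,y_1$ for the dual of $G^\vee[\Pi]$, whose values on $\lambda$ satisfy explicit binomial equations. Directly from the definitions, $\partial_i$ is congruent to $y_i$. Raising to the $p$-th power and evaluating at $\lambda$ gives all that we need to know about $\tau$.

Several ingredients are borrowed. The two periods $\tau_0,\tau_1$, and the division into cases by the action of $\Pi$ on $\Omega(G_k^\vee)$, follow \cite{Howard}. That division, like the use of fixed vectors in Proposition \ref{prop:modules}(1), goes back to Drinfeld's critical indices \cite{Drinfeld,BC}. Raynaud's theory was applied to the $\Pi$-torsion of these groups by Teitelbaum \cite{Teitelbaum} and Pan \cite{Pan}, in studying the first covering of the Drinfeld half plane. Computing Hodge-Tate maps on Oort-Tate group schemes, and relating them modulo $p$ to the Hasse invariant, are familiar from Fargues's work on Lubin-Tate groups and canonical subgroups \cite{Fargues06,Fargues11}.

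\subsection{Notation and conventions}\label{ss:notation}

Let $j_0,j_1:\Z_{p^2}\to\co$ be the inclusion and its conjugate. A module $N$ over $\co$ or $W(k)$ with a linear action of $\Delta$ splits as $N_0\oplus N_1$, with $\Z_{p^2}$ acting on $N_i$ through $j_i$, and $\Pi$ sends each summand to the other. Nothing in \S\S \ref{s:finite}--\ref{s:core} depends on which embedding is the inclusion, so the indices $0$ and $1$ may be exchanged there.

Let $\Gamma=\Spec(R)$ be a finite locally free commutative group scheme, with augmentation ideal $I$. For $f\in R$ we write $df$ for the class of $f-f(0)$ in $\Omega(\Gamma)=I/I^2$. The linear dual $R^*$ is a commutative ring under convolution; it is the coordinate ring of the Cartier dual. If $\chi\in R$ is a character of $\Gamma$, then $\nu\mapsto\nu(\chi)$ is a ring homomorphism on $R^*$.

\section{Finite group schemes}\label{s:finite}

We recall the two classical results on which the proof rests.

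\subsection{Raynaud group schemes}

Let $H=\Spec(B)$ be a finite free commutative group scheme of order $p^2$ over $\co$, with an action of the field $\F_{p^2}=\Z_{p^2}/(p)$. Say that a function $f$ has \emph{weight} $i$ if $\zeta^*f=j_i(\zeta)f$ for all $\zeta\in\mu_{p^2-1}\subset\Z_{p^2}^\times$. Note that $j_0(\zeta)^p=j_1(\zeta)$ and $j_1(\zeta)^p=j_0(\zeta)$.

The following is \cite[\S\S 1.2--1.5]{Raynaud} for the field $\F_{p^2}$, with a change of indexing. Raynaud's hypothesis on the ranks of eigenspaces holds because the generic fiber of $H$ is \'etale.

\begin{theorem}[Raynaud]\label{thm:raynaud}
The functions of weight $i$ on $H$ form a free $\co$-module of rank one. If $x_i$ is a generator, then
\[
B=\co[x_0,x_1]/(x_0^p-\delta_1x_1,\ x_1^p-\delta_0x_0)
\]
for some $\delta_0,\delta_1\in\co$. Let $y_i\in B^*$ extract the coefficient of $x_i$ in the basis $\{x_0^ax_1^b\}_{0\le a,b<p}$. Then $y_0$ and $y_1$ generate the $\co$-algebra $B^*$, and there are $\gamma_0,\gamma_1\in\co$ such that
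\[
y_0^p=\gamma_1y_1,\qquad y_1^p=\gamma_0y_0,\qquad \gamma_0\delta_0=\gamma_1\delta_1=w.
\]
Here $w$ is a universal constant satisfying $w\equiv-p\pmod{p^2}$.
\end{theorem}

In particular,
\begin{equation}\label{cotangent}
\Omega(H)=(\co/\delta_0)\,dx_0\oplus(\co/\delta_1)\,dx_1 .
\end{equation}

\subsection{Dieudonn\'e modules}

Let $\Gamma=\Spec(R)$ be a finite commutative group scheme over $k$ which is connected and has connected dual. Its contravariant Dieudonn\'e module is
\[
M(\Gamma)=\varinjlim\Hom(\Gamma,W_n),
\]
where $W_n$ is the group of Witt vectors of length $n$, and the transition maps insert a zero on the left. Every $m\in M(\Gamma)$ thus has a well-defined last Witt coordinate $f_m\in R$, functorial in $\Gamma$.

We need the following standard facts; see \cite[Chapter III]{Demazure} and \cite[Chapter III]{Fontaine}. The map $m\mapsto df_m$ induces a $k$-linear isomorphism
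\begin{equation}\label{M mod F}
M(\Gamma)/FM(\Gamma)\iso\Omega(\Gamma).
\end{equation}
For $\nu\in R^*$, and for $c\in k$ with Teichm\"uller lift $[c]$, one has
\begin{equation}\label{FV}
f_{[c]m}=cf_m,\qquad f_{Fm}=f_m^p,\qquad \nu^p(f_m)=\nu(f_{Vm})^p.
\end{equation}
The first two formulas come from the definition of the module structure. The third expresses the fact that Verschiebung is the transpose of the Frobenius of the Cartier dual.

\section{Computing the Hodge-Tate periods}\label{s:core}

Let $G$ be the $p$-divisible group attached to a point of $X(C)$. Both $G_k$ and $G_k^\vee$ are connected. Indeed, their \'etale parts have height at most $2$, whereas a nonzero module over the division algebra $\Delta\otimes\Q_p$ has dimension at least $4$.

\subsection{The two periods}\label{ss:periods}

Put $\Omega=\Omega(G^\vee)=\Omega_0\oplus\Omega_1$. As $\Pi$ is injective on $\Omega$, both summands have rank one. Choose generators $\omega_i\in\Omega_i$, and write
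\[
\Pi\omega_1=s_0\omega_0,\qquad \Pi\omega_0=s_1\omega_1,\qquad \HT(\lambda)=h_0\omega_0+h_1\omega_1 .
\]
Then $s_0s_1=p$. Since $\HT$ is $\Delta$-linear and nonzero, we have $(h_0,h_1)\ne(0,0)$ and $\HT(\Pi\lambda)=s_0h_1\omega_0+s_1h_0\omega_1$. The \emph{Hodge-Tate periods} are the elements
\[
\tau_0=\frac{s_0h_1}{h_0},\qquad \tau_1=\frac{s_1h_0}{h_1}=\frac p{\tau_0}
\]
of $C\cup\{\infty\}$. They are independent of the $\omega_i$, as is the number
\[
v=\ord(s_0)\in[0,1].
\]
Exchanging the indices replaces $v$ by $1-v$. The action of $\Pi$ on $\Omega(G_k^\vee)=\Omega\otimes k$ is zero when $0<v<1$. It is nonzero on $\Omega_1\otimes k$ exactly when $v=0$, and on $\Omega_0\otimes k$ exactly when $v=1$.

\subsection{The special fiber}

Let $M$ be the contravariant Dieudonn\'e module of $G_k^\vee$, and set $D=M/pM$. Knowing $G_k[p]$ with its $\Delta$-action is equivalent to knowing $D$ with the actions of $F$, $V$ and $\Delta$.

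On $D$ the operators $F,V,\Pi$ commute, are nilpotent of rank two, and send each of $D_0,D_1$ to the other. Moreover $FV=\Pi^2=0$ and $\ker V=FD$. By (\ref{M mod F}) we have $D/FD=\Omega\otimes k$.

\begin{proposition}\label{prop:modules}\
\begin{enumerate}
\item If $0<v<1$, then $D$ has a basis $g_0,g_1,\Pi g_0,\Pi g_1$ with $g_i\in D_i$ and $Fg_i=Vg_i=\Pi g_i$. In particular, only one isomorphism class of $D$ occurs.
\item If $v=0$ and $g\in D_1\smallsetminus FD$, then $g,\Pi g,Fg,F\Pi g$ is a basis of $D$, and
\begin{equation}\label{structure}
Vg=\alpha\,\Pi g+\beta\,Fg
\end{equation}
with $\alpha\in k$ and $\beta\in k^\times$. The scalar $u=\alpha^{p+1}/\beta$ is independent of $g$, and two such modules are isomorphic if and only if they have the same $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) we have $\Pi M\subset FM$, and equality holds because both have colength two in $M$. So $\Pi^{-1}F$ is a Frobenius-semilinear bijection of each $M_i$. As $k$ is algebraically closed, $M_i$ is spanned by fixed vectors. Choose a fixed vector $g_i\in M_i$ whose image spans the line $(M/\Pi M)_i=\Omega_i\otimes k$. Then $Fg_i=\Pi g_i$, and $Vg_i=\Pi g_i$ follows from $VF=\Pi^2$. The $g_i$ and $\Pi g_i$ span $M/\Pi^2M=D$.

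In case (2), $g$ and $\Pi g$ span $D/FD$, so the vectors $F^ng$ and $F^n\Pi g$ span $D$. The plane $\Pi D$ is therefore spanned by the $F^n\Pi g$, which forces $F\Pi g\ne0$. Hence $Fg\in D_0$ and $F\Pi g\in D_1$ are nonzero and span $FD$. This gives the basis, and since $Vg\in D_0$ it also gives (\ref{structure}). Applying $\Pi$ and $F$ to (\ref{structure}), we find
\begin{equation}\label{consequences}
V\Pi g=\beta\,F\Pi g,\qquad \beta^pF^2g=-\alpha^pF\Pi g .
\end{equation}
As $\Pi g\notin FD=\ker V$, we have $\beta\ne0$. These relations determine the matrices of $F$, $V$ and $\Pi$ in terms of $(\alpha,\beta)$, and all three operators kill $F\Pi g$.

The other choices of $g$ are the vectors $cg+c'F\Pi g$ with $c\ne0$. Such a choice replaces $(\alpha,\beta)$ by $(c^{1/p-1}\alpha,\ c^{1/p-p}\beta)$. This preserves $u$, and lets us bring $(\alpha,\beta)$ to $(1,u^{-1})$ if $u\neq0$, and to $(0,1)$ if $u=0$.
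\end{proof}

\begin{corollary}\label{cor:superspecial}
In case (1), and in case (2) with $u=0$, the group $G_k$ is superspecial. In case (2) with $u\ne0$ it is not, and the group scheme $G_k[p]$ without its $\Delta$-action is independent of $u$.
\end{corollary}

\begin{proof}
In the first two situations the formulas above give $FD=VD$, and so $FM=VM$. This is Oort's criterion \cite{Oort} for being superspecial. Explicitly, $M$ is spanned by the fixed vectors of the bijection $V^{-1}F$. If two of them, $m_1$ and $m_2$, span $M/FM$, then $M$ is the direct sum of the modules $\langle m_j,Fm_j\rangle$, and each of these is the Dieudonn\'e module of $E\iso E^\vee$.

If $u\ne0$, then (\ref{structure}) and (\ref{consequences}) show that $F^2g$ and $V^2g$ are nonzero multiples of $F\Pi g$. As $F^2$ kills the Dieudonn\'e module of $E[p]$, the group $G_k$ is not superspecial. Rescale $g$ so that $F^2g=V^2g$. The matrices of $F$ and $V$ in the basis $g,Fg,Vg,F^2g$ then do not involve $u$.
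\end{proof}

\subsection{Three congruences}\label{ss:congruences}

Write $G^\vee[p^2]=\Spec(R)$, and let $H\subset G^\vee[p^2]$ be the kernel of the isogeny $\Pi$. It is finite and free of order $p^2$, and $\Delta/\Pi\Delta=\F_{p^2}$ acts on it. Let $x_i,y_i,\gamma_i,\delta_i$ be as in Theorem \ref{thm:raynaud}. Restriction of functions to $H$ makes $B^*$ a subring of $R^*$, so we may regard the $y_i$ as elements of $R^*$.

Comparing $\Omega(H)=\Omega/\Pi\Omega$ with (\ref{cotangent}) shows that $\delta_i\co=s_i\co$. Therefore
\begin{equation}\label{valuations}
\ord(\delta_0)=\ord(\gamma_1)=v,\qquad \ord(\delta_1)=\ord(\gamma_0)=1-v .
\end{equation}
From now on we choose the generator $\omega_i$ so that its image in $\Omega(H)$ is $dx_i$.

We have $\Omega(G^\vee[p^2])=\Omega/p^2\Omega$. As the augmentation ideal of $R$ is free over $\co$, we may choose $\partial_0,\partial_1\in R^*$ with $\partial_i(1)=0$ and
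\[
df\equiv\partial_0(f)\,\omega_0+\partial_1(f)\,\omega_1\pmod{p^2}
\]
for all $f\in R$. The image of $df$ in $\Omega(H)$ is $y_0(f)\,dx_0+y_1(f)\,dx_1$, and so
\begin{equation}\label{compare}
\partial_i\equiv y_i\pmod{\delta_iR^*}.
\end{equation}

Modulo $p$, the $\partial_i$ are a basis of the Lie algebra of $G^\vee[p^2]$ over $\co/(p)$. This is the module of primitive elements of $R^*/pR^*$, so it is closed under $p$-th powers. Each $\zeta\in\mu_{p^2-1}$ acts on $R^*/pR^*$ as a ring automorphism multiplying $\partial_i$ by $j_i(\zeta)$, and hence multiplying $\partial_0^p$ by $j_1(\zeta)$. Thus there is an $A\in\co$, a lift of a partial Hasse invariant, such that
\begin{equation}\label{hasse}
\partial_0^p\equiv A\,\partial_1\pmod{pR^*}.
\end{equation}

Finally, restrict the character $\lambda$ to $G^\vee[p^2]$, and view it as an element of $R$.

\begin{lemma}\label{lem:congruences}
We have
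\begin{align}
h_1&\equiv y_1(\lambda)\pmod{\delta_1\fm},\label{cong1}\\
h_0^p&\equiv Ah_1\pmod{p\fm},\label{cong2}\\
A&\equiv\gamma_1\pmod{(\delta_0^p,\,p)}.\label{cong3}
\end{align}
\end{lemma}

\begin{proof}
The definition of $\HT$ gives $\partial_i(\lambda)\equiv h_i\pmod{p^2}$. The reduction of $\lambda$ modulo $\fm$ is a $k$-point of the connected group $G_k[p^2]$, so $\lambda-1\in\fm R$. Evaluate (\ref{compare}) and (\ref{hasse}) at $\lambda-1$. All the linear forms involved kill $1$, and $\partial_0^p(\lambda)=\partial_0(\lambda)^p$, so we obtain (\ref{cong1}) and (\ref{cong2}).

Modulo $(\delta_0^p,p)R^*$ we have
\[
A\,\partial_1\equiv\partial_0^p\equiv y_0^p=\gamma_1y_1\equiv\gamma_1\partial_1,
\]
where the last step uses $\gamma_1\delta_1\in p\co$. As $\partial_1:R\to\co$ is surjective, (\ref{cong3}) follows.
\end{proof}

\begin{lemma}\label{lem:h1}
If $v\le1/2$, then $h_1^{p^2-1}\in\gamma_0^p\gamma_1\cdot(1+\fm)$, and
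\[
\ord(s_0h_1)=\frac{p\,(1+(p-1)v)}{p^2-1}\le1 .
\]
\end{lemma}

\begin{proof}
The character $\lambda$ is nontrivial on $H$, for otherwise it would factor through $\Pi$ and lie in $\Pi T$. Since the $y_i$ generate $B^*$, the values $\eta_i=y_i(\lambda)$ are not both zero. They satisfy $\eta_0^p=\gamma_1\eta_1$ and $\eta_1^p=\gamma_0\eta_0$, so neither is zero, and $\eta_1^{p^2-1}=\gamma_0^p\gamma_1$. By (\ref{valuations}),
\[
v+\ord(\eta_1)=\frac{p\,(1+(p-1)v)}{p^2-1}\le\frac p{2(p-1)}\le1 .
\]
In other words $\ord(\eta_1)\le\ord(\delta_1)$, and (\ref{cong1}) gives $h_1\in\eta_1(1+\fm)$.
\end{proof}

\subsection{The case $0<v<1$}

Here only valuations matter.

\begin{proposition}\label{prop:middle}
If $0<v<1$, then
\[
\ord(\tau_0)=\frac{1+(p-1)v}{p+1}.
\]
\end{proposition}

\begin{proof}
The claim is unchanged when $(v,\tau_0)$ is replaced by $(1-v,p/\tau_0)$, so we may assume $v\le1/2$. As $v<\min(pv,1)$, the congruence (\ref{cong3}) gives $\ord(A)=v$. Thus $\ord(Ah_1)=\ord(s_0h_1)$, which is at most $1$ by Lemma \ref{lem:h1}. Now (\ref{cong2}) gives $p\cdot\ord(h_0)=\ord(s_0h_1)$, and so
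\[
\ord(\tau_0)=\frac{p-1}{p}\cdot\ord(s_0h_1)=\frac{1+(p-1)v}{p+1}.\qedhere
\]
\end{proof}

\subsection{The case $v=0$}

It remains to identify the invariant $u$ of Proposition \ref{prop:modules}.

\begin{proposition}\label{prop:end}
If $v=0$, then $-p/\tau_0^{p+1}$ lies in $\co$, and its image in $k$ is $u$.
\end{proposition}

\begin{proof}
As $\delta_0$ and $s_0$ are units, we may take $x_0=x_1^p$ and $\omega_0=\Pi\omega_1$. Then $\delta_0=s_0=1$ and $\gamma_0=w$. We have $h_1\neq 0$ by Lemma \ref{lem:h1}, and $\tau_0=h_1/h_0$, so
\[
\left(\frac w{\tau_0^{p+1}}\right)^p=\left(\frac{h_0^p}{h_1}\right)^{p+1}\cdot\frac{w^p}{h_1^{p^2-1}} .
\]
Since $\ord(h_1)\le1$, the congruence (\ref{cong2}) gives $h_0^p/h_1\in A+\fm$. By Lemma \ref{lem:h1}, the last factor is a unit congruent to $\gamma_1^{-1}$. Recalling that $w/p\equiv-1$, we conclude that $-p/\tau_0^{p+1}$ is integral, and that
\begin{equation}\label{almost}
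\big(-p/\tau_0^{p+1}\big)^p\equiv A^{p+1}/\gamma_1\pmod\fm .
\end{equation}

Now work over $k$. Choose $g\in M_1$ lifting $\omega_1\in\Omega\otimes k$, and let $\alpha,\beta$ be as in (\ref{structure}). The images of $g$ and $Vg$ in $M/p^2M=M(G_k^\vee[p^2])$ give functions $f_g,f_{Vg}\in R\otimes k$. Reading (\ref{structure}) modulo $F$ shows that
\[
df_g=\omega_1,\qquad df_{Vg}=\alpha\,\omega_0 .
\]
The restriction of $f_g$ to $H_k$ has weight $1$ and differential $dx_1\ne0$, so it equals $x_1$. As $\Pi$ kills $M(H_k)$, the relation (\ref{structure}) becomes $Vg=[\beta]Fg$ in that module. By (\ref{FV}), then,
\[
f_g|_{H_k}=x_1,\qquad f_{Vg}|_{H_k}=\beta x_1^p=\beta x_0 .
\]
Applying the last formula of (\ref{FV}) to $\nu=\partial_0$ and $\nu=y_0$ gives the equalities
\[
A=\partial_0^p(f_g)=\partial_0(f_{Vg})^p=\alpha^p,\qquad
\gamma_1=y_0^p(f_g)=y_0(f_{Vg})^p=\beta^p
\]
in $k$. The right side of (\ref{almost}) therefore reduces to $u^p$, and we take $p$-th roots.
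\end{proof}

\section{The main results}

\subsection{Determining the strata}

Let $G$ correspond to the point $\tau\in X(C)$. The Hodge-Tate morphism kills the line $W_0$ of \S \ref{ss:domain}, which means that $\tau_0=\tau$ and $\tau_1=p/\tau$.

\begin{proof}[Proof of Theorems \ref{bigone} and \ref{bigtwo}]
Propositions \ref{prop:modules}, \ref{prop:middle} and \ref{prop:end} give the first two rows of the following table. The third is the first with the indices exchanged.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
\text{case}&\text{position of }\tau&\text{complete invariant of }D\\ \hline
v=0&\ord(\tau)\le\frac1{p+1}&u=-p/\tau^{p+1}\bmod\fm\\
0<v<1&\frac1{p+1}<\ord(\tau)<\frac p{p+1}&\text{(only one class)}\\
v=1&\frac p{p+1}\le\ord(\tau)&u=-\tau^{p+1}/p^p\bmod\fm
\end{array}
\]
The cases are exhaustive and the three regions are disjoint, so each case holds exactly on the region beside it. By \S \ref{ss:periods}, the case can be read off from the action of $\Pi$ on $D/FD$. Hence no stratum meets two regions.

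It follows that the middle region is a single stratum, and that the strata in each outer region are the fibers of $u$. The fiber $u=0$ is where the inequality on $\ord(\tau)$ is strict, and the other fibers are those listed in Theorem \ref{bigtwo}. The assertions about superspecial reduction, and about $G_k[p]$ without its $\Delta$-action, are Corollary \ref{cor:superspecial}.
\end{proof}

\begin{remark}
The proof also computes $D$ from $\tau$. For example, if $\ord(\tau)=1/(p+1)$, normalize $(\alpha,\beta)=(1,u^{-1})$, and put $f_1=g$, $e_0=\Pi g$, $f_0=u^{-1}Fg$ and $e_1=\Pi f_0$. Then
\[
\begin{array}{llll}
Fe_0=ue_1,&Ff_0=-ue_1,&Fe_1=0,&Ff_1=uf_0,\\
Ve_0=e_1,&Vf_0=0,&Ve_1=0,&Vf_1=e_0+f_0 .
\end{array}
\]
These are the formulas of \cite[\S 4.2]{Howard}, up to the Frobenius twist by which the two conventions for Dieudonn\'e modules differ.
\end{remark}

\begin{thebibliography}{How18}

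\bibitem[And21]{Andreatta}
F.~Andreatta, \emph{On two mod $p$ period maps: Ekedahl--Oort and fine Deligne--Lusztig stratifications}, arXiv:2103.12361.

\bibitem[BC91]{BC}
J.-F.~Boutot and H.~Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque \textbf{196--197} (1991), 45--158.

\bibitem[Dem72]{Demazure}
M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math., vol.~302, Springer, 1972.

\bibitem[Dri76]{Drinfeld}
V.~G.~Drinfeld, \emph{Coverings of $p$-adic symmetric regions}, Funct. Anal. Appl. \textbf{10} (1976), 107--115.

\bibitem[Far06]{Fargues06}
L.~Fargues, \emph{Application de Hodge-Tate duale d'un groupe de Lubin-Tate, immeuble de Bruhat-Tits du groupe lin\'eaire et filtrations de ramification}, arXiv:math/0604252.

\bibitem[Far11]{Fargues11}
L.~Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 905--961.

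\bibitem[Fon77]{Fontaine}
J.-M.~Fontaine, \emph{Groupes $p$-divisibles sur les corps locaux}, Ast\'erisque \textbf{47--48} (1977).

\bibitem[How18]{Howard}
B.~Howard, \emph{On the Ekedahl-Oort stratification of Shimura curves}, arXiv:1810.08814.

\bibitem[Oor75]{Oort}
F.~Oort, \emph{Which abelian surfaces are products of elliptic curves?}, Math. Ann. \textbf{214} (1975), 35--47.

\bibitem[Pan17]{Pan}
L.~Pan, \emph{First covering of the Drinfel'd upper half-plane and Banach representations of $\mathrm{GL}_2(\Q_p)$}, Algebra Number Theory \textbf{11} (2017), no.~2.

\bibitem[Ray74]{Raynaud}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[SW13]{SW}
P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

\bibitem[Tei90]{Teitelbaum}
J.~Teitelbaum, \emph{Geometry of an \'etale covering of the $p$-adic upper half plane}, Ann. Inst. Fourier \textbf{40} (1990), no.~1.

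\end{thebibliography}

\end{document}
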